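\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{nrem}[theorem]{Notational Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\bsH}{\boldsymbol{H}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
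\numberwithin{equation}{section}

\title{Error Exponents and Fundamental Limit of the Strong Detection\\ for Spiked Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the error of the optimal test tends to zero in the rank-one spiked Wigner model. For every i.i.d.\ prior and every noise density with finite Fisher information, we find the complete trade-off between the exponents of the Type-I and Type-II errors. It is given by a variational formula of Parisi type, in which the noise enters only through its Fisher information. For the Rademacher prior, we prove that the exponent of the total error is replica symmetric at every signal-to-noise ratio, which makes it explicit. For this prior and smooth symmetric noise, we also prove that the optimal error exactly at the detection threshold is $N^{-1/48+o(1)}$. All results extend to the spiked IID model.
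\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whether a large data matrix contains a low-rank signal is a basic problem of high-dimensional statistics. Its standard model is the spiked Wigner matrix
\[
 M=H+\sqrt{\lambda}\,\bsx\bsx^T ,
\]
where $H$ is a symmetric $N\times N$ noise matrix and the coordinates of $\sqrt N\bsx$ are drawn independently from a prior $\pi$. One tests $\bsH_0:\lambda=0$ against $\bsH_1:\lambda=\omega$, where $\omega>0$ is the signal-to-noise ratio (SNR). The likelihood ratio (LR) test is optimal, and the problem is to compute its error.

For small SNR and smooth noise the answer is known. Chung, Lee, and Lee \cite{CLL} treated the Rademacher prior and non-Gaussian noise with Fisher information $F$. They showed that for $\omega F<1$ the log-LR has a Gaussian limit and the optimal error converges to an explicit positive number. This is the regime of weak detection. Their result has since been extended to other priors \cite{CHL}.

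For $\omega F>1$ the error tends to zero, because principal component analysis (PCA) succeeds after an entrywise transformation \cite{PWBM}. This is the regime of strong detection. As pointed out in \cite{CLL}, it corresponds to the low temperature phase of a spin glass, where their method does not apply. Here the fundamental limit is the \emph{rate} at which the error vanishes. To our knowledge, this rate has not been determined for non-Gaussian noise or for general priors, nor at the threshold itself.

The usual theory of Bayes-optimal inference does not predict the rate, for two reasons. First, the errors come from exponentially rare samples, and rare events for Wigner matrices need not be universal. For example, the large deviation rate of the largest eigenvalue depends on the law of the entries \cite{AGH}. Second, rare samples do not obey the Nishimori identity, which is what rules out replica symmetry breaking in estimation. We show that the optimal exponents are universal nonetheless. Replica symmetry breaking does occur, but for the Rademacher prior it never affects the total error.

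\subsection{Main contribution on spiked Wigner matrices}

Let $\gamma=\omega F$. We prove the following.
\begin{itemize}
\item (Optimal exponents - Theorem \ref{thm:main}) For an arbitrary prior and arbitrary noise with $F<\infty$, we determine which pairs of Type-I and Type-II error exponents can be achieved. No moment or symmetry condition is imposed on the prior or on the noise.
\item (Explicit formula - Theorem \ref{thm:RS}) For the Rademacher prior and every $\gamma$, the least possible sum of the two errors is $e^{-N\mathcal C(\gamma)+o(N)}$, where, for a standard Gaussian $z$,
\begin{equation}\label{eq:C}
 \mathcal C(\gamma)=\max_{\frac12\le s\le 1}\ \max_{r\ge0}\Big\{\frac{sr}{2}-\log\E\cosh^s(\sqrt r z)-\frac{s(1-s)r^2}{4\gamma}\Big\}.
\end{equation}
\item (Critical error - Theorem \ref{thm:crit}) For the Rademacher prior and smooth symmetric noise, this sum is $N^{-1/48+o(1)}$ when $\gamma=1$.
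\end{itemize}
Together with \cite{CLL}, these results describe the optimal error in the model of that paper at every fixed SNR.

The proofs study the fractional moments $\E_0L^s$, $0<s<1$, of the likelihood ratio $L$. Replacing one entry of the noise by a Gaussian changes such a moment by a \emph{factor} $1+o(1/N)$, whatever the values of the other entries. The comparison therefore survives on rare events. For Gaussian noise, we write the fractional moment as the free energy of a Poisson--Dirichlet mixture of independent systems, and we compute it with the tools developed for the Parisi formula.

The explicit formula requires solving the resulting variational problem at all temperatures. The key step is a reverse Poincar\'e inequality along the associated diffusion, valid for all $s\ge\frac12$ (Proposition \ref{prop:star}). At the threshold, we bound the overlap by cluster sizes in the critical random graph, transfer the bound to the law tilted by $L^s$, and use a cavity expansion whose cubic term has a definite sign.

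\subsection{Main contribution on spiked IID matrices}

When the noise matrix has i.i.d.\ entries and is not symmetric, all three results hold with $\gamma=2\omega F$ (Theorem \ref{thm:iid}). Thus the doubling of the effective SNR found in \cite{CLL} persists at the level of error exponents.

\subsection{Related works}

For Gaussian noise, the threshold for estimation is computed in \cite{LM}, and El Alaoui, Krzakala, and Jordan \cite{EKJ} showed that it is also the threshold for detection. That the mutual information depends on the noise only through $F$ was proved in \cite{KXZ}, by a comparison argument of which Proposition \ref{prop:swap} is a large deviation counterpart. For recent work on weak detection, see \cite{CHL,ChooLee,NW}. For Gaussian data, the large deviations of the largest eigenvalue and the error exponents of tests based on it are known \cite{Maida,BDMN}.

The closest result on spin glasses is due to Talagrand \cite{Tal07}, who computed the fractional moments of the Sherrington--Kirkpatrick (SK) partition function. This is the case of \eqref{eq:Lambda_limit} in which the prior is Rademacher and the noise is Gaussian. See \cite{Kondor} for the physics prediction and \cite{AL,CGKLM} for recent developments. Section \ref{sec:parisi} uses the interpolation of Guerra \cite{Guerra}, the scheme of Aizenman, Sims, and Starr \cite{ASS}, and the ultrametricity theorem of Panchenko \cite{PanU,PanBook}. We treat the varying norm of the spike in the spirit of \cite{MP}. The optimality criterion in Section \ref{sec:RS} comes from \cite{AC,JT}; the new part is its verification.

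Typical fluctuations of the SK free energy at and near the critical temperature were found in \cite{DH,DK,CLSX}, and a limit law at low temperature appears in \cite{OpenAI}. A limit law does not determine the error of the LR test, which depends on the tails. Section \ref{sec:crit} uses the information percolation method of \cite{AB,PW} and the cavity method of \cite{TalBook}.

\subsection{Organization of the paper}

Section \ref{sec:results} contains the model and the results, and Section \ref{sec:ex} gives examples. Theorem \ref{thm:main} is proved in Sections \ref{sec:proof} and \ref{sec:parisi}. Theorems \ref{thm:RS} and \ref{thm:crit} are proved in Sections \ref{sec:RS} and \ref{sec:crit}. Section \ref{sec:conclusion} lists open problems. Three lemmas and the theorem on IID matrices are proved in the Appendix.

\section{Main results}\label{sec:results}

\subsection{Definition of the model}

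\begin{defn}[Spiked Wigner matrix]
Let $H$ be a real symmetric $N\times N$ matrix with independent entries on and above the diagonal. The variables $\sqrt NH_{ij}$ have density $p$ for $i<j$ and density $p_d$ for $i=j$. Let $\sigma_i=\sqrt Nx_i$ be i.i.d.\ with law $\pi$ on $\R$, independent of $H$. We call $M=H+\sqrt\lambda\,\bsx\bsx^T$ a spiked Wigner matrix.
\end{defn}

\begin{assump}\label{as:F}
The densities $p$ and $p_d$ are absolutely continuous and have finite Fisher information. We write $F=\int_{\{p>0\}}(p')^2/p$.
\end{assump}

At the threshold we need the following additional condition, which is implied by the assumptions of \cite{CLL}.

\begin{assump}\label{as:smooth}
The density $p$ is positive, even, and $C^4$, and all its moments are finite. For some $C$, we have $|p^{(j)}(y)|\le C(1+|y|)^Cp(y)$ for $1\le j\le4$.
\end{assump}

Let $f_0$ and $f_1$ be the densities of $(\sqrt NM_{ij})_{i\le j}$ under $\bsH_0$ and $\bsH_1$, and let $\E_0$ and $\E_1$ be the corresponding expectations. Set $L=f_1/f_0$ on $\{f_0>0\}$. For $0<s<1$, the Hellinger integral is
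\[
 \caH_N(s):=\int f_1^sf_0^{1-s}=\E_0L^s .
\]
For a test $T$, let $\alpha(T)$ and $\beta(T)$ be its Type-I and Type-II errors. For $a,b\in\R$, the Neyman--Pearson lemma gives
\[
 \err_N(a,b):=\min_T\big\{e^{aN}\alpha(T)+e^{bN}\beta(T)\big\}=\E_0\min\{e^{aN},e^{bN}L\}.
\]
The optimal total error is $\err_N:=\err_N(0,0)$. All results below hold whether or not the diagonal of $M$ is observed.

\subsection{Spiked Wigner matrices}

Throughout, $z$ is a standard Gaussian variable and
\[
 \ell_t(y):=\int e^{\sigma y-t\sigma^2/2}\,\pi(\dd\sigma).
\]
Let $\caM_s$ be the set of nondecreasing right-continuous step functions $m:[0,\infty)\to[s,1]$ that equal $1$ for large $t$. Any $m\in\caM_s$ is described by numbers
\[
 0=t_0\le t_1\le\dots\le t_k,\qquad s\le m_0<\dots<m_{k-1}<1,
\]
with $m=m_j$ on $[t_j,t_{j+1})$ and $m=1$ on $[t_k,\infty)$. Put $\Phi_m(t,y)=\log\ell_t(y)$ for $t\ge t_k$, and
\begin{equation}\label{eq:rec}
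 \Phi_m(t,y)=\frac1{m_j}\log\E\exp\Big(m_j\Phi_m\big(t_{j+1},y+\sqrt{t_{j+1}-t}\,z\big)\Big),\qquad t_j\le t<t_{j+1}.
\end{equation}
Define
\begin{equation}\label{eq:parisi}
 \caP_\gamma(m):=\Phi_m(0,0)+\frac1{2\gamma}\int_0^\infty t\,(1-m(t))\,\dd t,\qquad
 \Lambda_\gamma(s):=s\inf_{m\in\caM_s}\caP_\gamma(m).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:F} holds. Let $\pi$ be any probability measure on $\R$, let $\omega>0$, and set $\gamma=\omega F$. Then, for every $s\in(0,1)$,
\begin{equation}\label{eq:Lambda_limit}
 \lim_{N\to\infty}\frac1N\log\caH_N(s)=\Lambda_\gamma(s)\in(-\infty,0],
\end{equation}
and for all $a,b\in\R$,
\begin{equation}\label{eq:tradeoff}
 \lim_{N\to\infty}\frac1N\log\err_N(a,b)=\inf_{0<s<1}\big\{\Lambda_\gamma(s)+(1-s)a+sb\big\}.
\end{equation}
\end{theorem}

If the right side of \eqref{eq:tradeoff} is negative, then for large $N$ an LR test has $\alpha\le e^{-aN}$ and $\beta\le e^{-bN}$. If it is positive, no test does. We next identify the SNR at which exponential decay begins.

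\begin{cor}\label{cor:threshold}
Suppose in addition that $0<\int\sigma^2\,\dd\pi<\infty$. Let $\psi(r)=\E[\ell_r(\sqrt rz)\log\ell_r(\sqrt rz)]$ and $\gamma_c=\inf_{r>0}r^2/(4\psi(r))$. Then $\lim_N N^{-1}\log\err_N<0$ if and only if $\omega F>\gamma_c$.
\end{cor}

For centered priors, $\gamma_c$ is the estimation threshold of \cite{LM}. For the Rademacher prior $\pi=\frac12(\delta_1+\delta_{-1})$ it equals $1$.

The simplest elements of $\caM_s$ are the replica symmetric ones, which equal $s$ on $[0,r)$ and $1$ on $[r,\infty)$. For these, $s\caP_\gamma(m)$ equals
\begin{equation}\label{eq:RSfun}
 \mathrm{RS}_\gamma(s,r):=\log\E\,\ell_r(\sqrt rz)^s+\frac{s(1-s)r^2}{4\gamma}.
\end{equation}

\begin{theorem}\label{thm:RS}
Let $\pi$ be the Rademacher prior, so that $\ell_r(y)=e^{-r/2}\cosh y$. For all $\gamma>0$ and $s\in[\frac12,1)$,
\begin{equation}\label{eq:RS}
 \Lambda_\gamma(s)=\min_{r\ge0}\mathrm{RS}_\gamma(s,r).
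\end{equation}
Moreover, if $a\ge b$, the infimum in \eqref{eq:tradeoff} may be restricted to $s\ge\frac12$. In particular, under Assumption \ref{as:F}, $\err_N=\exp(-N\mathcal C(\omega F)+o(N))$ with $\mathcal C$ as in \eqref{eq:C}.
\end{theorem}

\begin{rem}
Some restriction on $s$ is necessary. As $s\downarrow0$, $\Lambda_\gamma(s)/s$ tends to the limit of $N^{-1}\E_0\log L$ for Gaussian noise. Up to a constant, this is the SK free energy at inverse temperature $\sqrt\gamma$, which for $\gamma>1$ is strictly below its replica symmetric value \cite{Toninelli}. Hence replica symmetry breaking governs the part of the trade-off where the Type-I exponent is small.
\end{rem}

\begin{theorem}\label{thm:crit}
Let $\pi$ be the Rademacher prior, and suppose that Assumptions \ref{as:F} and \ref{as:smooth} hold. If $\omega F=1$, then $\caH_N(s)=N^{-s(1-s)/12+o(1)}$ for every $s\in(0,1)$, and
\[
 \err_N=N^{-1/48+o(1)} .
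\]
\end{theorem}

\subsection{Spiked IID matrices}

\begin{theorem}\label{thm:iid}
Let the data be $X+\sqrt\lambda\,\bsx\bsx^T$, where the $N^2$ variables $\sqrt NX_{ij}$ are i.i.d.\ with density $p$ and independent of $\bsx$. Then Theorems \ref{thm:main}, \ref{thm:RS}, \ref{thm:crit} and Corollary \ref{cor:threshold} hold with $\omega F$ replaced by $2\omega F$.
\end{theorem}

\section{Examples}\label{sec:ex}

In this section the prior is Rademacher. As $r\to0$,
\[
 -\mathrm{RS}_\gamma(s,r)=s(1-s)\Big[\frac{(1-\gamma^{-1})r^2}{4}-\frac{(2-s)r^3}{6}+O(r^4)\Big].
\]
As $r\to\infty$, we have $\E\cosh^s(\sqrt rz)\sim2^{1-s}e^{s^2r/2}$. Optimizing in \eqref{eq:C} gives
\[
 \mathcal C(\gamma)\sim\frac{(\gamma-1)^3}{96}\quad(\gamma\downarrow1),\qquad
 \mathcal C(\gamma)=\frac\gamma{16}-\frac{\log2}2+o(1)\quad(\gamma\to\infty).
\]
The optimal $s$ tends to $\frac23$ in the first limit and to $\frac12$ in the second.

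For the hyperbolic secant noise simulated in \cite{CLL}, all our assumptions hold. The optimal error tends to a positive constant for $\omega F<1$ by \cite{CLL}, is $N^{-1/48+o(1)}$ for $\omega F=1$, and has exponent $\mathcal C(\omega F)>0$ for $\omega F>1$. Standard Cauchy noise has no mean, but it has $F=\frac12$, so its exponent is $\mathcal C(\omega/2)$.

Laplace noise, $p(y)=\frac12e^{-|y|}$, has $F=1$ and exponent $\mathcal C(\omega)$. It also shows that Assumption \ref{as:smooth} cannot be dropped from Theorem \ref{thm:crit}. Let $\theta=\sqrt{\omega/N}$. The events $\{\sqrt N|M_{ij}|\le\theta\}$, $i<j$, are independent under both hypotheses. Their probabilities are $1-e^{-\theta}$ under $\bsH_0$ and $(1-e^{-2\theta})/2$ under $\bsH_1$, which differ by about $\theta^2/2$. Counting these events and applying Bernstein's inequality gives $\err_N\le e^{-c\sqrt N}$ for every $\omega>0$.

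\section{Proof of main theorem}\label{sec:proof}

\begin{nrem}
Constants $C$ do not depend on $N$ and may change from line to line. For a centered Gaussian field $X$, we write $\widehat X=X-\frac12\Var X$. Angle brackets denote the average over independent samples, called replicas, from the Gibbs measure under discussion.
\end{nrem}

\subsection{Reduction to Gaussian noise}

For a probability measure $\nu$ on $[-B,B]$ with mean $\bar\nu$, let
\[
 J_p(\theta,\nu):=\int p(y)^{1-s}\Big(\int p(y-\theta w)\,\nu(\dd w)\Big)^s\dd y .
\]

\begin{lemma}\label{lem:one}
Fix $s\in(0,1)$ and $B$. Under Assumption \ref{as:F}, as $\theta\to0$,
\[
 J_p(\theta,\nu)=1-\tfrac12s(1-s)F\theta^2\bar\nu^2+o(\theta^2)
\]
uniformly in $\nu$. If Assumption \ref{as:smooth} also holds, the remainder is $O(\theta^4)$.
\end{lemma}

See Appendix \ref{app:one} for the proof. For i.i.d.\ standard Gaussians $(g_{ij})_{i,j\le N}$, define
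\[
 W_N(\sigma)=\sqrt{\frac{\gamma}{2N}}\sum_{i,j}g_{ij}\sigma_i\sigma_j,\qquad
 Z_N=\int e^{\widehat W_N(\sigma)}\,\pi^{\otimes N}(\dd\sigma).
\]
The field $W_N$ has covariance $\gamma(\sigma\cdot\sigma')^2/(2N)$. The variable $Z_N$ has the null law of the LR at SNR $\gamma$ for Gaussian noise, with variance $1$ off the diagonal and $2$ on it.

\begin{prop}\label{prop:swap}
Let $\pi$ have bounded support, let the SNR be $\omega_N\to\omega$, and let $\gamma=\omega F$. Then $\log\caH_N(s)=\log\E Z_N^s+o(N)$. If $\omega_N=\omega$ and Assumption \ref{as:smooth} holds, the error is $O(1)$. In either model, discarding the diagonal changes the logarithm by $O(1)$.
\end{prop}

\begin{proof}
Consider a model in which each entry has its own noise density and its own signal strength. Suppose that the entry $(i,j)$ is $\theta\sigma_i\sigma_j$ plus noise of density $p$. Let $\tilde f_0$ and $\tilde f_1$ be the densities of the remaining entries $\tilde y$, and let $\nu_{\tilde y}$ be the law of $\sigma_i\sigma_j$ given $\tilde y$ under $\bsH_1$. The Hellinger integral of the model is
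\[
 \int\tilde f_1(\tilde y)^s\tilde f_0(\tilde y)^{1-s}\,J_p(\theta,\nu_{\tilde y})\,\dd\tilde y .
\]
Only the last factor depends on $(p,\theta)$, and it is replaced by $1$ if the entry is discarded. By Lemma \ref{lem:one}, discarding a diagonal entry multiplies the integral by $1+O(1/N)$. For an off-diagonal entry, replace $p$ by the standard Gaussian density and $\theta=\sqrt{\omega_N/N}$ by $\sqrt{\gamma/N}$. This multiplies the integral by $1+o(1/N)$, and by $1+O(N^{-2})$ in the smooth case. The bounds are uniform over the entries, so we may multiply them.
\end{proof}

The Gaussian model is handled by the next result, which is proved in Section \ref{sec:parisi}.

\begin{prop}\label{prop:gauss}
If $\pi$ has bounded support, then $N^{-1}\log\E Z_N^s\to\Lambda_\gamma(s)$ for $s\in(0,1)$, and $\Lambda_\gamma$ is differentiable on $(0,1)$. If $\pi$ is supported in $[-K,K]$, then
\begin{equation}\label{eq:Phi_lower}
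 \Phi_m(0,0)\ge-\frac{K^2}2\int_0^\infty(1-m(t))\,\dd t .
\end{equation}
\end{prop}

Propositions \ref{prop:swap} and \ref{prop:gauss} prove \eqref{eq:Lambda_limit} for bounded priors.

\subsection{Unbounded priors}\label{subsec:unbounded}

Let $\pi_K$ be the restriction of $\pi$ to $[-K,K]$, not normalized, and let $1-\epsilon_K$ be its mass. Fix $K_0$ with $\epsilon_{K_0}<1$, and let $K\ge K_0$. A superscript $K$ indicates that $\pi$ is replaced by $\pi_K$. By homogeneity, \eqref{eq:Lambda_limit} holds for $\pi_K$.

We first claim that
\begin{equation}\label{eq:monotone}
 \Lambda^K_\gamma(s)\uparrow\Lambda_\gamma(s)\qquad(K\to\infty).
\end{equation}
Monotonicity in $K$ and the bound $\Lambda_\gamma^K\le\Lambda_\gamma$ are clear. In \eqref{eq:rec}, $e^{s\Phi_m}$ is obtained by taking successive $L^{m_j/s}$ norms, and $m_j/s\ge1$. We split $\pi=\pi_K+(\pi-\pi_K)$, apply Minkowski's inequality, and bound the second part by Jensen's inequality. This gives
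\begin{equation}\label{eq:mink}
 e^{s\Phi_m(0,0)}\le e^{s\Phi^K_m(0,0)}+\epsilon_K^s .
\end{equation}
The choice $m\equiv1$ shows that in computing $\Lambda^K_\gamma$ we may assume $\caP^K_\gamma(m)\le0$. Let $u=\int(1-m)$. Then $\int t(1-m)\ge u^2/2$, and by \eqref{eq:Phi_lower},
\[
 \Phi^K_m(0,0)\ge\Phi_m^{K_0}(0,0)\ge\log(1-\epsilon_{K_0})-K_0^2u/2 .
\]
Thus $\caP^K_\gamma(m)\le0$ forces $u\le C$ and $\Phi^K_m(0,0)\ge-C$, with $C$ independent of $K$. By \eqref{eq:mink}, $\caP_\gamma(m)\le\caP_\gamma^K(m)+C\epsilon_K^s$ for all such $m$, which proves \eqref{eq:monotone}.

Since $f_1\ge f_1^K$, it follows that $\liminf N^{-1}\log\caH_N(s)\ge\Lambda_\gamma(s)>-\infty$.

For the upper bound, fix $\delta\in(0,1)$ and let $n=\lfloor(1-\delta)N\rfloor$. Write $f_1=\sum_Sf_S$, where $f_S$ is the contribution of the spikes with $\{i:|\sigma_i|>K\}=S$. By H\"older's inequality, integrating out some of the entries can only increase a Hellinger integral. If $|S|>N-n$, we integrate out all entries and get $\int f_S^sf_0^{1-s}\le\epsilon_K^{s|S|}$. Otherwise, we keep a principal $n\times n$ submatrix that avoids $S$ and get $\int f_S^sf_0^{1-s}\le\epsilon_K^{s|S|}\caH^K_n(s)$, where the last integral is taken at SNR $\omega n/N$. Since $f_1^s\le\sum_Sf_S^s$,
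\[
 \caH_N(s)\le(1+\epsilon_K^s)^N\,\caH^K_n(s)+2^N\epsilon_K^{s\delta N}.
\]
Letting $N\to\infty$ and then $K\to\infty$, we find
\[
 \limsup_{N\to\infty}N^{-1}\log\caH_N(s)\le(1-\delta)\Lambda_{(1-\delta)\gamma}(s).
\]
The map $\gamma\mapsto\Lambda_\gamma(s)$ is an infimum of continuous functions, so it is upper semicontinuous. Letting $\delta\to0$ completes the proof of \eqref{eq:Lambda_limit}.

\subsection{Proof of Theorem \ref{thm:main}}

It remains to prove \eqref{eq:tradeoff}. We use the following form of the G\"artner--Ellis argument.

\begin{lemma}\label{lem:GE}
Let $\kappa_N\to\infty$, and let $L_N\ge0$ satisfy $\E L_N\le1$. Suppose that $\kappa_N^{-1}\log\E L_N^s\to\Lambda(s)$ on $(0,1)$, where $\Lambda$ is finite and differentiable. Then
\[
 \kappa_N^{-1}\log\E\min\{e^{a\kappa_N},e^{b\kappa_N}L_N\}\to\inf_{0<s<1}\{\Lambda(s)+(1-s)a+sb\}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from $\min\{A,B\}\le A^{1-s}B^s$. Under the law with density $L_N^s/\E L_N^s$, Markov's inequality applied to $L_N^{\pm\epsilon}$ shows that $\kappa_N^{-1}\log L_N\to\Lambda'(s)$ in probability. Hence, for every $s$, the lower limit is at least
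\[
 \Lambda(s)-s\Lambda'(s)+\min\{a,\,b+\Lambda'(s)\}.
\]
The function $\Lambda$ is convex and nonpositive, so $\Lambda'$ is continuous and $\Lambda$ has finite limits at $0$ and $1$. If $\Lambda'(s)=a-b$ for some $s$, we use this $s$. If $\Lambda'<a-b$ everywhere, we let $s\uparrow1$ and obtain $\Lambda(1-)+b$. If $\Lambda'>a-b$ everywhere, we let $s\downarrow0$ and obtain $\Lambda(0+)+a$. In each case the value is at least the stated infimum.
\end{proof}

Let $h(s)=\Lambda_\gamma(s)+(1-s)a+sb$, and define $h^K$ in the same way. The upper bound in \eqref{eq:tradeoff} follows from \eqref{eq:Lambda_limit} as in the lemma. Since $L\ge L^K$ and $\Lambda^K_\gamma$ is differentiable, the lemma also bounds the lower limit from below by $\inf h^K$. The convex functions $h^K$ increase to $h$ and are uniformly bounded on $(0,1)$. They therefore converge uniformly on $[\delta,1-\delta]$ and satisfy $\inf_{(0,1)}h^K\ge\inf_{[\delta,1-\delta]}h^K-C\delta$. Hence $\inf h^K\to\inf h$, and Theorem \ref{thm:main} follows.

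\begin{proof}[Proof of Corollary \ref{cor:threshold}]
If $\gamma>\gamma_c$, choose $r$ with $\psi(r)>r^2/(4\gamma)$. As $s\uparrow1$, we have $\log\E\ell_r(\sqrt rz)^s=-(1-s)(\psi(r)+o(1))$. Thus $\Lambda_\gamma(s)\le\mathrm{RS}_\gamma(s,r)<0$ for $s$ near $1$.

For Gaussian noise without the diagonal, \cite[Theorem 1]{LM} is equivalent to
\[
 N^{-1}\E_1\log L\to\sup_{r\ge0}\{\psi(r)-r^2/(4\gamma)\}.
\]
This limit is $0$ if $\gamma\le\gamma_c$. By Jensen's inequality, $\log\caH_N(s)\ge-(1-s)\E_1\log L$ in this model, and hence $\Lambda_\gamma\equiv0$.
\end{proof}

\section{Fractional moments for Gaussian noise}\label{sec:parisi}

In this section we prove Proposition \ref{prop:gauss}. Let $\pi$ be supported in $[-K,K]$. We use four standard facts, for which we refer to \cite[Chapters 1 and 2]{PanBook}.

\begin{enumerate}
\item[(F1)] Let $X$ and $X'$ be centered Gaussian fields with bounded covariances $Q$ and $Q'$, independent of a random finite measure $\mu$. Gaussian integration by parts along $\sqrt uX+\sqrt{1-u}X'$ gives
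\[
 \E\log\int e^{\widehat X}\dd\mu-\E\log\int e^{\widehat{X'}}\dd\mu=-\frac12\int_0^1\E\big\la(Q-Q')(\rho^1,\rho^2)\big\ra_u\dd u .
\]

\item[(F2)] Let $(v_\alpha)_{\alpha\in\N^k}$ be the Ruelle cascade with parameters $0<m_0<\dots<m_{k-1}<1$. Attach independent labels to the nodes of the tree, identically distributed within each depth, and let $X_\alpha$ be a fixed function of the labels on the path to $\alpha$, with $\E e^{|X_\alpha|}<\infty$. Then $\E\log\sum v_\alpha e^{X_\alpha}$ is obtained by applying $m_j^{-1}\log\E\exp(m_j\,\cdot\,)$ to the label at depth $j+1$, for $j=k-1,\dots,0$.

\item[(F3)] For $k=1$ and $m_0=s$, we have $v_\alpha=u_\alpha/\sum u_{\alpha'}$, where $(u_\alpha)$ is a Poisson process with intensity $su^{-1-s}\dd u$. Also $\E\sum v_\alpha^2=1-s$ and $\E|\log\sum u_\alpha|<\infty$. If $Z_\alpha>0$ are i.i.d.\ with $\E Z_1^s<\infty$, the point process $(u_\alpha Z_\alpha)$ has the law of $((\E Z_1^s)^{1/s}u_\alpha)$.

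\item[(F4)] Let $(R_{ll'})_{l,l'\ge1}$ be a weakly exchangeable positive semidefinite array with constant diagonal $\bar q$. Suppose that the Ghirlanda--Guerra identities
\begin{equation}\label{eq:GG}
 n\,\E[fR_{1,n+1}^d]=\E f\,\E R_{12}^d+\sum_{l=2}^n\E[fR_{1l}^d]
\end{equation}
hold for all $n,d\ge1$ and all bounded continuous functions $f$ of $(R_{ll'})_{l,l'\le n}$. Then $R_{12}\ge0$, and the law of the array is a continuous function of the law of $R_{12}$. Suppose that $R_{12}$ takes exactly the values $q_0<\dots<q_k=\bar q$. Then the array has the law of $(q_{\alpha^l\wedge\alpha^{l'}})$, where the $\alpha^l$ are sampled from the cascade with $m_j=\mathbb P(R_{12}\le q_j)$, and $\alpha\wedge\alpha'$ is the depth of the last common ancestor. This fact rests on \cite{PanU}.
\end{enumerate}

Given $m\in\caM_s$, let $\zeta(\alpha)$ and $\eta(\alpha)$ be Gaussian fields on the corresponding cascade with covariances $t_{\alpha\wedge\alpha'}$ and $t^2_{\alpha\wedge\alpha'}/(2\gamma)$. By (F2),
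\begin{equation}\label{eq:cascade}
 \E\log\sum_\alpha v_\alpha\ell_{t_k}(\zeta(\alpha))=\Phi_m(0,0),\qquad
 \E\log\sum_\alpha v_\alpha e^{\widehat\eta(\alpha)}=-\frac1{2\gamma}\int_0^\infty t(1-m(t))\,\dd t .
\end{equation}

\subsection{Upper bound}

Fix $m\in\caM_s$. By allowing $t_1=0$, we may assume $m_0=s$. Attach an independent copy $W_N^{\alpha_1}$ of $W_N$ to each node $\alpha_1$ at depth one, and let $\zeta_1,\dots,\zeta_N$ be independent copies of $\zeta$. Consider the fields
\[
 X(\sigma,\alpha)=W_N^{\alpha_1}(\sigma)+\sqrt N\eta(\alpha),\qquad X'(\sigma,\alpha)=\sum_i\zeta_i(\alpha)\sigma_i .
\]
With $R=\mathbf 1_{\{\alpha_1=\alpha_1'\}}\,\sigma\cdot\sigma'/N$, and using $t_0=0$, we find that their covariances differ by
\[
 Q-Q'=\frac N{2\gamma}(\gamma R-t_{\alpha\wedge\alpha'})^2\ge0 .
\]
We apply (F1) with $\mu=\pi^{\otimes N}\otimes v$ and evaluate both terms by (F2). The result is
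\[
 \frac1s\log\E Z_N^s-\frac N{2\gamma}\int_0^\infty t(1-m(t))\,\dd t\le N\Phi_m(0,0).
\]
Hence $N^{-1}\log\E Z_N^s\le\Lambda_\gamma(s)$.

\subsection{Lower bound}

Let $(v_\alpha)_{\alpha\in\N}$ be as in (F3). A configuration is now a pair $\rho=(\sigma,\alpha)$, the reference measure is $\mu_N=\pi^{\otimes N}\otimes v$, and the overlap is
\[
 R(\rho,\rho')=\mathbf 1_{\{\alpha=\alpha'\}}\,\sigma\cdot\sigma'/N .
\]
We write $R_{ll'}=R(\rho^l,\rho^{l'})$. Let $X_N$ be a Gaussian field with covariance $\gamma NR^2/2$. It consists of an independent copy of $W_N$ for each $\alpha$, so by (F2),
\[
 \frac1s\log\E Z_N^s=\E\log\int e^{\widehat X_N}\dd\m\mu_N .
\]

\emph{Step 1: perturbation.} Let $c_N=N^{1/4}$, and let $h_d$, $d\ge1$, be independent Gaussian fields with covariances $(R/(4K^2))^d$. For parameters $\xi_d\in[0,3]$, put
\[
 V_N=\sum_{d\ge0}\xi_dA_d,\qquad A_0(\rho)=c_N^2R(\rho,\rho),\qquad A_d=c_Nh_d\quad(d\ge1).
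\]
Then $\mathcal F_N(\xi):=\E\log\int e^{\widehat X_N+V_N}\dd\mu_N$ differs from $s^{-1}\log\E Z_N^s$ by $O(c_N^2)$.

\emph{Step 2: adding one coordinate.} Let $X'$, $\zeta$, and $\eta$ be independent Gaussian fields with covariances $\gamma N^2R^2/(2N+2)$, $\gamma R$, and $\gamma R^2/2$. Up to a uniform error $O(1/N)$, the field $X_N$ has the covariance of $X'+\eta$, and $X_{N+1}$ has that of $X'+\sigma_{N+1}\zeta$. The means and covariances of $V_N$ and $V_{N+1}$ differ by $O(c_N^2/N)$. Let $\la\cdot\ra$ refer to the Gibbs measure proportional to $e^{\widehat{X'}+V_N}\dd\mu_N$. By (F1), uniformly in $\xi$,
\[
 \mathcal F_{N+1}(\xi)-\mathcal F_N(\xi)=\Delta_N(\xi)+o(1),
\]
where
\begin{equation}\label{eq:Delta}
 \Delta_N(\xi):=\E\log\big\la\ell_{\gamma R(\rho,\rho)}(\zeta(\rho))\big\ra-\E\log\big\la e^{\widehat\eta(\rho)}\big\ra
\end{equation}
is bounded. Let $\E_\xi$ denote the average over independent $\xi_d$, uniform on $[1,2]$. Summing the increments gives
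\begin{equation}\label{eq:ASS}
 \liminf_{N\to\infty}\frac1{sN}\log\E Z_N^s\ge\liminf_{N\to\infty}\E_\xi\Delta_N(\xi).
\end{equation}

\emph{Step 3: the Ghirlanda--Guerra identities.} Let $\varphi=\log\int e^{\widehat{X'}+V_N}\dd\mu_N$. All fields are i.i.d.\ over $\alpha$. By (F3), $\varphi$ is therefore a constant plus the difference of two variables distributed as $\log\sum u_\alpha$. Thus $\E|\varphi-\E\varphi|\le C$.

As a function of $\xi_d$, $\varphi$ is convex, with $\varphi'=\la A_d\ra$ and $\varphi''=\la(A_d-\la A_d\ra)^2\ra$. We have $|\E\varphi'|\le Cc_N^2$, by integration by parts if $d\ge1$. Hence $\int_1^2\E\varphi''\,\dd\xi_d\le Cc_N^2$. Comparing $\varphi'$ and $\E\varphi'$ with difference quotients of step $\delta$ gives
\[
 \int_1^2\E|\varphi'-\E\varphi'|\,\dd\xi_d\le C(\delta c_N^2+\delta^{-1}).
\]
Taking $\delta=1/c_N$, we obtain $\E_\xi\E\la|A_d-\E\la A_d\ra|\ra\le Cc_N$.

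Since $\Delta_N$ is bounded, Markov's inequality lets us choose $\xi=\xi^{(N)}$ such that $\Delta_N(\xi)\le\E_\xi\Delta_N+o(1)$ and
\begin{equation}\label{eq:conc}
 \E\big\la|A_d-\E\la A_d\ra|\big\ra=o(c_N^2)\qquad\text{for every }d\ge0 .
\end{equation}
Pass to a subsequence that attains the lower limit on the right side of \eqref{eq:ASS} and along which the array $(R_{ll'})$ converges in law. By \eqref{eq:conc} with $d=0$, the limit has a constant diagonal $\bar q\le K^2$. For $d\ge1$ and $f$ as in (F4), integration by parts gives
\[
 \E\big\la f\,(A_d(\rho^1)-\E\la A_d\ra)\big\ra=\frac{\xi_dc_N^2}{(4K^2)^d}\Big[\E\Big\la f\Big(\sum_{l=1}^nR_{1l}^d-nR_{1,n+1}^d\Big)\Big\ra-\E\la f\ra\,\E\la R_{11}^d-R_{12}^d\ra\Big].
\]
The terms containing $R_{11}$ cancel in the limit, so \eqref{eq:GG} holds.

\emph{Step 4: identification of the limit.} By (F3), the Gibbs weights of $\alpha$ have the same law as $(v_\alpha)$, up to their order. Thus $\alpha^1\ne\alpha^2$ with probability $s$, and in that case $R_{12}=0$. The limiting law of $R_{12}$ therefore gives mass at least $s$ to $0$.

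The quantity \eqref{eq:Delta} is a continuous function of the law of the overlap array. Indeed, after truncating the Gaussian fields and approximating the logarithm by a polynomial, it becomes the expectation of a continuous function of finitely many overlaps.

If $\bar q=0$, the limit of $\Delta_N$ is $0$, which is the value of $\caP_\gamma$ at $m\equiv1$. Otherwise, approximate the law of $R_{12}$ by finitely supported laws $\nu$ on $[0,\bar q]$ with $\nu(\{0\})\ge s$ and $\nu(\{\bar q\})>0$. By (F4) and \eqref{eq:cascade}, the value of \eqref{eq:Delta} for such a law is $\caP_\gamma(m)$, where $m(t)=\nu([0,t/\gamma])$ belongs to $\caM_s$. Hence $\lim\Delta_N\ge\inf_{\caM_s}\caP_\gamma$. With \eqref{eq:ASS}, this proves that $N^{-1}\log\E Z_N^s\to\Lambda_\gamma(s)$. It also shows that the infimum in \eqref{eq:parisi} may be restricted to those $m$ that equal $1$ on $[T,\infty)$, where $T=\gamma K^2$.

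\subsection{Differentiability}

The function $\Phi=\Phi_m$ solves the Parisi equation
\begin{equation}\label{eq:PDE}
 \Phi_t+\tfrac12\big(\Phi_{yy}+m\Phi_y^2\big)=0 .
\end{equation}
The bounds $\Phi_{yy}\ge0$ and $\Phi_{yy}+\Phi_y^2\le K^2$ hold for $\log\ell_t$ and are preserved by \eqref{eq:rec}.

Write $m=1-(1-s)n$, where $n:[0,\infty)\to[0,1]$ is a nonincreasing right-continuous step function that vanishes on $[T,\infty)$. The range of $n$ does not depend on $s$. Let a dot denote $\partial_s$ at fixed $n$, and let $\caD=\partial_t+\frac12\partial_y^2+m\Phi_y\partial_y$. Then, with zero data at $t=T$,
\[
 \caD\dot\Phi=-\tfrac12n\Phi_y^2,\qquad(\caD+m\Phi_{yy})\dot\Phi_y=-n\Phi_y\Phi_{yy},\qquad\caD\ddot\Phi=-m\dot\Phi_y^2-2n\Phi_y\dot\Phi_y .
\]
By the Feynman--Kac formula, the first equation gives $0\le\dot\Phi\le\frac12K^2\int n$. Integrating from $s$ to $1$ proves \eqref{eq:Phi_lower}. The other two equations give $|\ddot\Phi|\le C$, uniformly in $n$.

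Thus $\Lambda_\gamma$ is an infimum of functions of $s$ with uniformly bounded second derivatives, and $\Lambda_\gamma(s)-Cs^2$ is concave. It is also convex, as a limit of convex functions. It is therefore differentiable. This completes the proof of Proposition \ref{prop:gauss}.

\section{Replica symmetry for the Rademacher prior}\label{sec:RS}

In this section we prove Theorem \ref{thm:RS}. Fix $s\in[\frac12,1)$ and $r\ge0$. Let $m^*=s$ on $[0,r)$ and $m^*=1$ on $[r,\infty)$. Write $\Phi=\Phi_{m^*}$ and $u=\Phi_y$, so that $u(t,y)=\tanh y$ for $t\ge r$. For a Brownian motion $B$, define
\[
 \dd X_t=m^*(t)\,u(t,X_t)\,\dd t+\dd B_t,\quad X_0=0,\qquad U_t=u(t,X_t),\qquad\Gamma(t)=\E U_t^2 .
\]
By \eqref{eq:PDE} and It\^o's formula, $U$ is a martingale, $\Gamma(0)=0$, and $\Gamma'(t)=\E u_y(t,X_t)^2$.

\begin{prop}\label{prop:star}
For all $t>0$, we have $t\,\E u_y(t,X_t)^2\le\E u(t,X_t)^2$. Equivalently, $\Gamma(t)/t$ is nonincreasing.
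\end{prop}

\subsection{Proof of Proposition \ref{prop:star}}

The proof reduces to the following pointwise inequality, which is proved in Appendix \ref{app:calc}.

\begin{lemma}\label{lem:calc}
Let $u$ and $\varrho>0$ be smooth on $[0,\infty)$. Suppose that $u(0)=0$, $u'>0$, $-2uu'\le u''\le0$, and $\varrho'/\varrho\ge u/2$. Then $y\int_0^y\varrho\,(u')^2\le\varrho(y)u(y)^2$ for all $y\ge0$.
\end{lemma}

Let $\phi_t$ be the density of $\sqrt tz$, and write the density of $X_t$ as $\phi_t\varrho$. The function $\varrho$ is even and $u=u(t,\cdot)$ is odd. If Lemma \ref{lem:calc} applies to this pair, then Gaussian integration by parts gives
\[
 t\int\phi_t\varrho\,(u')^2=\int\phi_t(y)\,y\Big(\int_0^y\varrho\,(u')^2\Big)\dd y\le\int\phi_t\varrho\,u^2 ,
\]
as required. We now check the hypotheses of the lemma.

\emph{The case $t\le r$.} Here $e^{s\Phi}$ solves the backward heat equation, and $X$ is the corresponding Doob transform of $B$. Hence $\varrho$ is proportional to $e^{s\Phi(t,\cdot)}$, and $\varrho'/\varrho=su\ge u/2$ for $y\ge0$. Also $u_y>0$, because \eqref{eq:rec} preserves positivity of the second derivative.

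Let $\caD=\partial_t+\frac12\partial_y^2+su\,\partial_y$ and $w=u_{yy}+2uu_y$. Differentiating the equation $\caD u=0$, we get
\[
 (\caD+3su_y)\,u_{yy}=0,\qquad(\caD+su_y)\,w=2(1-s)\,u_yu_{yy}.
\]
All these functions are bounded, and $u_{yy}$ and $w$ vanish at $y=0$. At $t=r$, we have $w=0$ and $u_{yy}\le0$ for $y\ge0$. The Feynman--Kac formula on the half-line $y\ge0$ gives first $u_{yy}\le0$ and then $w\ge0$. These are the remaining hypotheses.

\emph{The case $t>r$.} Now $u=\tanh$, so $u''=-2uu'$. If $r=0$, then $\varrho$ is proportional to $\cosh$, and we are done. If $r>0$, then $X_r$ has density proportional to $\phi_r\cosh^s$, and after time $r$ the process is the Doob transform of $B$ by $e^{-t/2}\cosh y$. Therefore
\[
 \varrho(y)\propto\cosh y\cdot\E\cosh^{s-1}Y,\qquad Y\sim\mathcal N(cy,v),\quad c=\frac rt,\quad v=\frac{r(t-r)}t ,
\]
and
\[
 \frac{\varrho'(y)}{\varrho(y)}=\tanh y-(1-s)\,c\,\frac{\E[\tanh Y\cosh^{s-1}Y]}{\E\cosh^{s-1}Y}.
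\]
Let $y\ge0$. The conditional mean of $\tanh Y$ given $|Y|$ is $\tanh|Y|\tanh(cy|Y|/v)$. It is nondecreasing in $|Y|$, while $\cosh^{s-1}Y$ is decreasing in $|Y|$. The last ratio is therefore at most $\E\tanh Y$. Since $\tanh(x+x')+\tanh(x-x')\le2\tanh x$ for $x\ge0$, we have $\E\tanh Y\le\tanh(cy)\le\tanh y$. Hence $\varrho'/\varrho\ge s\tanh y\ge u/2$. This proves Proposition \ref{prop:star}.

\subsection{Proof of Theorem \ref{thm:RS}}

We first choose $r$. The value of $\Gamma$ at $t=r$ is
\[
 G(r)=\frac{\E[\tanh^2(\sqrt rz)\cosh^s(\sqrt rz)]}{\E\cosh^s(\sqrt rz)} .
\]
The ratio $G(r)/r$ tends to $1$ as $r\to0$ and to $0$ as $r\to\infty$. If $\gamma>1$, we take $r>0$ with $G(r)=r/\gamma$. Proposition \ref{prop:star} then gives
\begin{equation}\label{eq:sign}
 \Gamma(t)\ge t/\gamma\quad\text{for }t\le r,\qquad\Gamma(t)\le t/\gamma\quad\text{for }t\ge r .
\end{equation}
If $\gamma\le1$, we take $r=0$. Then \eqref{eq:sign} holds because $\Gamma'=\E\sech^4X_t\le1$.

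Let $m\in\caM_s$, and choose $T\ge r$ with $m=1$ on $[T,\infty)$. We apply It\^o's formula to $\Phi_m$ along the process $B_t+\int_0^tmU$. By \eqref{eq:PDE}, the drift is at most $mU^2/2$, so
\[
 \Phi_m(0,0)\ge\E\log\cosh\Big(B_T+\int_0^TmU\,\dd t\Big)-\frac T2-\frac12\int_0^Tm\Gamma\,\dd t ,
\]
with equality for $m=m^*$. Now bound the convex function $\log\cosh$ from below by its tangent at $X_T$, which has slope $U_T$. Since $\E U_TU_t=\Gamma(t)$, we obtain
\[
 \caP_\gamma(m)-\caP_\gamma(m^*)\ge\frac12\int_0^T\big(m(t)-m^*(t)\big)\Big(\Gamma(t)-\frac t\gamma\Big)\dd t .
\]
The right side is nonnegative by \eqref{eq:sign}, because $s\le m\le1$. This proves \eqref{eq:RS}.

For the second assertion, it suffices by convexity to show that $\Lambda_\gamma'(\frac12)\le0$. Let $r$ be a minimizer in \eqref{eq:RS} for $s=\frac12$. We have $\Lambda_\gamma(s)\le\mathrm{RS}_\gamma(s,r)$ for all $s$, with equality at $s=\frac12$, so the two derivatives agree there. Writing $\ell_t=e^{-t/2}\cosh B_t$, we get
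\[
 \Lambda'_\gamma(\tfrac12)=\frac{g(r)}{\E\sqrt{\ell_r}},\qquad g(t):=\E\big[\sqrt{\ell_t}\log\ell_t\big].
\]
Since $\dd\ell_t=\ell_t\tanh B_t\,\dd B_t$ and $\tanh^2B_t=1-e^{-t}\ell_t^{-2}$, It\^o's formula gives
\[
 g'(t)=-\tfrac18\E\big[\sqrt{\ell_t}\log\ell_t\,(1-e^{-t}\ell_t^{-2})\big]\le-\tfrac18(1-e^{-t})\,g(t).
\]
The inequality uses $(1-\ell^{-2})\log\ell\ge0$. As $g(0)=0$, we conclude that $g\le0$. This completes the proof of Theorem \ref{thm:RS}.

\section{Error at the threshold}\label{sec:crit}

In this section we prove Theorem \ref{thm:crit}. By Proposition \ref{prop:swap}, we may compute $\caH_N(s)$ for Gaussian noise without the diagonal. For $\gamma\in[0,1]$, the LR under $\bsH_0$ is then
\[
 L=2^{-N}\sum_{\sigma\in\{\pm1\}^N}\prod_{i<j}\exp\Big(\sqrt{\frac\gamma N}\,g_{ij}\sigma_i\sigma_j-\frac\gamma{2N}\Big).
\]
Let $\la\cdot\ra$ be the associated Gibbs average, which is the posterior average, and let $R=\sigma^1\cdot\sigma^2/N$. Fix $s\in(0,1)$, and define the tilted average
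\[
 \nu(f):=\E_0[L^s\la f\ra]/\E_0L^s .
\]
Regard $\sqrt\gamma\,g_{ij}$ as a Brownian motion in the time $\gamma$. Then $L$ is a martingale, and It\^o's formula gives
\begin{equation}\label{eq:deriv}
 \frac{\dd}{\dd\gamma}\log\E_0L^s=-\frac{s(1-s)}4\big(N\nu(R^2)-1\big),\qquad
 \frac{\dd}{\dd\gamma}\E_1\log L=\frac14\big(N\E_1\la R^2\ra-1\big).
\end{equation}
All estimates below are uniform in $\gamma\in[0,1]$.

\subsection{A priori bound on the overlap}

Let $\chi=\min\{(1-\gamma)^{-1},N^{1/3}\}$.

\begin{lemma}\label{lem:perc}
For every integer $k\ge1$, we have $\E_1\la R^{2k}\ra\le C_k(\chi/N)^k$.
\end{lemma}

See Appendix \ref{app:perc} for the proof. The case $k=1$ and \eqref{eq:deriv} give $\E_1\log L\le C\log N$. By Jensen's inequality, $\E_0L^s=\E_1L^{s-1}\ge N^{-C}$. For any event $A$ depending on the replicas,
\[
 \nu(A)\le N^C\,\E_0\big[(L\la\mathbf 1_A\ra)^s\big]\le N^C\big(\E_1\la\mathbf 1_A\ra\big)^s .
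\]
Take $A=\{R^2>N^{\epsilon}\chi/N\}$. By Lemma \ref{lem:perc} with large $k$, $\nu(A)$ is smaller than every power of $1/N$. Thus, for all $j\ge1$ and $\epsilon>0$,
\begin{equation}\label{eq:apriori}
 \nu(|R|^j)\le C_{j,\epsilon}N^\epsilon(\chi/N)^{j/2}.
\end{equation}
In particular, $\nu(R^4)=o(1/N)$.

\subsection{Cavity expansion}

For $t\in[0,1]$, let $L_t$ be defined as $L$, but with $\gamma$ replaced by $t\gamma$ in the factors with $j=N$. Let $\nu_t(f)=\E_0[L_t^s\la f\ra_t]/\E_0L^s$, so that $\nu_1=\nu$. Put
\[
 S_{ll'}=\frac1N\sum_{i<N}\sigma_i^l\sigma_i^{l'},\qquad Q_{ll'}=\sigma_N^l\sigma_N^{l'}S_{ll'} .
\]
If $f$ depends on $n$ replicas, It\^o's formula for the product $L_t^{s-n}\cdot L_t^n\la f\ra_t$ gives
\begin{equation}\label{eq:cavity}
 \nu_t'(f)=\gamma\,\nu_t\Big(f\Big[\sum_{l<l'\le n}Q_{ll'}-(n-s)\sum_{l\le n}Q_{l,n+1}+\frac{(n-s)(n+1-s)}2Q_{n+1,n+2}\Big]\Big).
\end{equation}
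By Gr\"onwall's inequality, $\nu_t(f)\le C\nu(f)$ for $f\ge0$. Hence, by \eqref{eq:apriori}, the $\nu_t$-average of any product of four factors $Q_{ll'}$ is $o(1/N)$. At $t=0$, the spins $\sigma_N^l$ are independent uniform signs. A product of the $Q_{ll'}$ then has zero average unless every replica index appears an even number of times.

Applying \eqref{eq:cavity} twice, we obtain
\[
 \nu_0(Q_{12})=0,\qquad\nu_0'(Q_{12})=\gamma\nu_0(S_{12}^2),\qquad\nu_0''(Q_{12})=-2(2-s)\gamma^2\nu_0(S_{12}S_{13}S_{23}),
\]
and the third derivative is $o(1/N)$ on $[0,1]$. Likewise, $\nu_0'(S_{12}^2)=0$ and $\nu_t''(S_{12}^2)=o(1/N)$. Since $\nu(|R|)=o(1)$, it follows that
\[
 \nu_0(S_{12}^2)=\nu(S_{12}^2)+o(1/N)=\nu(R^2)+o(1/N).
\]
By symmetry between the coordinates, $\nu(R^2)=N^{-1}+\nu_1(Q_{12})$. Taylor's formula now gives
\begin{equation}\label{eq:selfcons}
 (1-\gamma)N\nu(R^2)=1-(2-s)\gamma^2N\nu_0(S_{12}S_{13}S_{23})+o(1).
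\end{equation}
The average $\la S_{12}S_{13}S_{23}\ra_0$ is nonnegative. Indeed, it is the trace of the cube of the positive semidefinite matrix $(N^{-1}\la\sigma_i\sigma_j\ra_0)_{i,j<N}$.

\subsection{Proof of Theorem \ref{thm:crit}}

Fix a small $\epsilon>0$. By \eqref{eq:selfcons} and \eqref{eq:apriori},
\[
 N\nu(R^2)\le\min\Big\{\frac{1+o(1)}{1-\gamma},\ CN^{1/3+\epsilon}\Big\}.
\]
If $1-\gamma\ge N^{-1/3+\epsilon}$, then \eqref{eq:apriori} also gives $N\nu(|R|^3)\le CN^{-\epsilon/2}$. In this range the cubic term in \eqref{eq:selfcons} is negligible, and $N\nu(R^2)=(1+o(1))/(1-\gamma)$. Since $\epsilon$ is arbitrary,
\[
 \int_0^1N\nu(R^2)\,\dd\gamma=\Big(\frac13+o(1)\Big)\log N .
\]
By \eqref{eq:deriv} and Proposition \ref{prop:swap}, the original model satisfies $\caH_N(s)=N^{-s(1-s)/12+o(1)}$ when $\omega F=1$. We apply Lemma \ref{lem:GE} with $\kappa_N=\log N$ and $a=b=0$. The minimum of $-s(1-s)/12$ is $-1/48$, which proves Theorem \ref{thm:crit}.

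\section{Conclusion and future works}\label{sec:conclusion}

We have found the optimal error exponents for detecting a rank-one spike, for all i.i.d.\ priors and all noise densities with finite Fisher information. For the Rademacher prior, we obtained an explicit formula for the exponent of the total error and the polynomial rate at the threshold.

These are information-theoretic results, and we do not know whether a polynomial-time test attains the exponent $\mathcal C(\gamma)$. It also remains open which other priors have a replica symmetric exponent, and whether the critical exponent $1/48$ is shared by other priors with a continuous transition. Rectangular models need a further idea, since the interpolation in Section \ref{sec:parisi} relies on convexity of the covariance.

\appendix

\section{Proof of Lemma \ref{lem:one}}\label{app:one}

Let $h=\sqrt p$. Finite Fisher information implies that $h\in H^1(\R)$. The function $g=-h'$ satisfies $\|g\|_2^2=F/4$ and vanishes almost everywhere on $\{h=0\}$. Take any sequence $\theta\to0$, along which $\nu$ may vary, and let $q(y)=\int p(y-\theta w)\,\nu(\dd w)$. Then $\sqrt{q(y)}=\|h(y-\theta w)\|_{L^2(\nu)}$.

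Uniformly in $|w|\le B$, we have $h(\cdot-\theta w)=h+\theta wg+o(\theta)$ in $L^2(\R)$. By the triangle inequality, $\sqrt q=\|h+\theta wg\|_{L^2(\nu)}+o(\theta)$ in $L^2(\R)$. The function
\[
 \theta^{-1}\big(\|h+\theta wg\|_{L^2(\nu)}-h\big)-\bar\nu g
\]
is bounded by $2B|g|$ and tends to zero almost everywhere. Hence $\theta^{-1}(\sqrt q-h)-\bar\nu g\to0$ in $L^2(\R)$. Now write
\[
 1-J_p(\theta,\nu)=\int k\big(\sqrt q/h\big)\,(\sqrt q-h)^2,\qquad k(x)=\frac{1-s+sx^2-x^{2s}}{(x-1)^2}.
\]
The function $k$ extends continuously to $[0,\infty]$, with $k(1)=2s(1-s)$. Also $\sqrt q/h\to1$ in the finite measure $g^2\dd y$. The first assertion follows by dominated convergence.

Under Assumption \ref{as:smooth}, we have $|\partial_\theta^jq|\le C(1+|y|)^Cq$ for $j\le4$ and $|\theta|\le1$. Thus $|\partial_\theta^jq^s|\le C(1+|y|)^Cq^s$. Since $p^{1-s}q^s\le p+q$, the first four $\theta$-derivatives of $J_p$ are bounded uniformly in $\nu$. The substitution $y\to-y$ shows that $J_p$ is even in $\theta$. The second assertion follows from Taylor's formula.

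\section{Proof of Lemma \ref{lem:calc}}\label{app:calc}

Let $D(y)=\varrho u^2/y-\int_0^y\varrho\,(u')^2$, so that $D(0+)=0$. Put $\vartheta=1-yu'/u$, which lies in $[0,1)$ by concavity. Then
\[
 D'=\frac{\varrho'u^2}{y}-\varrho\Big(\frac uy-u'\Big)^2\ge\frac{\varrho u^2}{y^2}\Big(\frac{yu}2-\vartheta^2\Big).
\]
It suffices to show that $yu\ge2\vartheta^2$.

The function $u'+u^2$ is nondecreasing, so $u'(x)\le u'(y)+u(y)^2-u(x)^2$ for $x\le y$. In the identity $y=\int_0^y\dd x$, substitute $w=u(x)/u(y)$. This gives
\[
 1\ge\int_0^1\frac{\dd w}{1-\vartheta+yu\,(1-w^2)} .
\]
If $yu<2\vartheta^2$, it would follow that $I<1$, where
\[
 I=\int_0^1\frac{\dd w}{E(w)},\qquad E(w)=1-\vartheta+2\vartheta^2(1-w^2).
\]
We show that $I\ge1$ by using the Cauchy--Schwarz inequality $I\ge(\int_0^1f)^2/\int_0^1f^2E$. For $\vartheta\le\frac34$, take $f=1$. Then $\int f^2E=1-\vartheta+\frac43\vartheta^2\le1$. For $\vartheta\ge\frac34$, take $f=1+3w^2$. Then $(\int f)^2=4$ and
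\[
 \int_0^1f^2E=\frac{24}5(1-\vartheta)+\frac{416}{105}\vartheta^2 .
\]
This expression is convex in $\vartheta$. It equals $\frac{24}7$ at $\vartheta=\frac34$ and $\frac{416}{105}$ at $\vartheta=1$, so it is less than $4$. This proves the lemma.

\section{Proof of Lemma \ref{lem:perc}}\label{app:perc}

We first prove the information percolation bound of \cite{AB,PW} in the form that we need. For $A\subset\{1,\dots,N\}$, let $\sigma_A=\prod_{i\in A}\sigma_i$. We claim that
\begin{equation}\label{eq:perc}
 \E_1\la\sigma_A\ra^2\le\mathbb P\big(|A\cap\mathcal K|\text{ is even for every component }\mathcal K\text{ of }G(N,\gamma/N)\big),
\end{equation}
where $G(N,\gamma/N)$ is the Erd\H os--R\'enyi graph.

Let $\tau=\gamma/N$. For an edge $e=\{i,j\}$, put $\theta_e=\tanh(\sqrt{\tau N}M_{ij})$, and let
\[
 Z_A=2^{-N}\sum_\sigma\sigma_A\prod_e(1+\theta_e\sigma_e).
\]
Then $\la\sigma_A\ra=Z_A/Z_\emptyset$. Let $\bar\E$ refer to the law under which the $\sqrt NM_{ij}$ are i.i.d.\ with distribution $\frac12\mathcal N(\sqrt\tau,1)+\frac12\mathcal N(-\sqrt\tau,1)$. The law under $\bsH_1$ has density $Z_\emptyset$ with respect to it. Hence $\E_1\la\sigma_A\ra^2=\bar\E[Z_A^2/Z_\emptyset]$. Under $\bar\E$, the $\theta_e$ are independent and symmetric, and
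\[
 \bar\E\theta_e^2=\E\tanh^2(\tau+\sqrt\tau z)=\E\tanh(\tau+\sqrt\tau z)\le\tau .
\]

As a function of one variable $\theta=\theta_e$, the ratio $Z_A^2/Z_\emptyset$ has the form $(c+d\theta)^2/(a+b\theta)$ with $|b|\le a$. Its even part is
\[
 \frac{c^2}a+\frac{(ad-bc)^2\,\theta^2}{a\,(a^2-b^2\theta^2)},
\]
which is nondecreasing and convex in $\theta^2$. Degenerate cases follow by continuity, since $|Z_A|\le Z_\emptyset$. The expectation therefore does not decrease if we replace each $\theta_e$ by a uniform sign with probability $\tau$ and by $0$ otherwise. The resulting model reveals each product $\sigma_i\sigma_j$ independently with probability $\tau$. In that model, $\la\sigma_A\ra^2$ is the indicator of the event in \eqref{eq:perc}. This proves the claim.

We expand $\la R^{2k}\ra=N^{-2k}\sum\la\sigma_{i_1}\cdots\sigma_{i_{2k}}\ra^2$, apply \eqref{eq:perc}, and pair the indices within components. This gives
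\[
 \E_1\la R^{2k}\ra\le(2k-1)!!\,N^{-2k}\,\E\Big(\sum_{\mathcal K}|\mathcal K|^2\Big)^k .
\]
Let $\mathcal K_1$ be the component of the vertex $1$. Two classical estimates hold for $\gamma\le1$. The first is $\E|\mathcal K_1|\le C\min\{(1-\gamma)^{-1},N^{1/3}\}=C\chi$; see, for example, \cite{JW}. The second is the tree-graph inequality $\E|\mathcal K_1|^n\le C_n(\E|\mathcal K_1|)^{2n-1}$ of \cite{AN}. Since $\chi^3\le N$, they give
\[
 \E\sum_{\mathcal K}|\mathcal K|^{2j}=N\,\E|\mathcal K_1|^{2j-1}\le C_jN\chi^{4j-3}\le C_j(N\chi)^j .
\]
Finally, expand the $k$th power according to which components coincide. Removing a component leaves a smaller Erd\H os--R\'enyi graph. Hence an expected sum over distinct components is at most the product of the corresponding single sums. We conclude that $\E(\sum|\mathcal K|^2)^k\le C_k(N\chi)^k$, which proves the lemma.

\section{Proof of Theorem \ref{thm:iid}}

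The proof of Proposition \ref{prop:swap} uses only that the entries are independent given $\sigma$. For bounded priors, we may therefore discard the diagonal and replace every other entry by
\[
 Y_{ij}=\sqrt{\omega F/N}\,\sigma_i\sigma_j+g_{ij},\qquad i\ne j .
\]
The LR of this model is that of the statistics $(Y_{ij}+Y_{ji})/\sqrt2$, $i<j$. They form a Gaussian spiked Wigner model with SNR $2\omega F$. Thus Proposition \ref{prop:swap} holds with $\gamma=2\omega F$. Section \ref{subsec:unbounded} involves only principal submatrices, and the rest of the argument is unchanged.

\begin{thebibliography}{99}

\bibitem{AB} E.~Abbe and E.~Boix-Adser\`a. An information-percolation bound for spin synchronization on general graphs. \emph{Ann. Appl. Probab.}, 30, 2020.

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.}, 36, 1984.

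\bibitem{ASS} M.~Aizenman, R.~Sims, and S.~L. Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B}, 68, 2003.

\bibitem{AL} P.~M. Aronow and P.~Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. arXiv:2609.09103.

\bibitem{AC} A.~Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.}, 335, 2015.

\bibitem{AGH} F.~Augeri, A.~Guionnet, and J.~Husson. Large deviations for the largest eigenvalue of sub-Gaussian matrices. \emph{Comm. Math. Phys.}, 383, 2021.

\bibitem{BDMN} P.~Bianchi, M.~Debbah, M.~Ma\"ida, and J.~Najim. Performance of statistical tests for single-source detection using random matrix theory. \emph{IEEE Trans. Inform. Theory}, 57, 2011.

\bibitem{CGKLM} H.-B. Chen, A.~Guionnet, J.~Ko, B.~Lacroix-A-Chez-Toine, and J.-C. Mourrat. One-sided large deviations for the ground-state energy of spin glasses. Preprint, 2026.

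\bibitem{CLSX} Y.~Cheng, S.-H. Liu, Q.-M. Shao, and J.-Y. Xu. Critical-window fluctuations and disorder universality for the Sherrington--Kirkpatrick model. arXiv:2609.07446.

\bibitem{CHL} H.~Choo, Y.~Han, and J.~O. Lee. Universality of the fluctuations of the free energy in generalized Sherrington--Kirkpatrick models and the log likelihood ratio in spiked Wigner models. arXiv:2605.07050.

\bibitem{ChooLee} H.~Choo and J.~O. Lee. Free energy and fluctuations of generalized bipartite Sherrington--Kirkpatrick models and generalized Hopfield models. arXiv:2610.29055.

\bibitem{CLL} H.~W. Chung, J.~Lee, and J.~O. Lee. Asymptotic normality of log likelihood ratio and fundamental limit of the weak detection for spiked Wigner matrices. arXiv:2203.00821.

\bibitem{DK} P.~S. Dey and T.~Kang. Fluctuations for the Sherrington--Kirkpatrick spin glass model near the critical temperature. arXiv:2603.05636.

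\bibitem{DH} H.~Du and B.~Huang. Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

\bibitem{EKJ} A.~El~Alaoui, F.~Krzakala, and M.~I. Jordan. Fundamental limits of detection in the spiked Wigner model. \emph{Ann. Statist.}, 48, 2020.

\bibitem{Guerra} F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.}, 233, 2003.

\bibitem{JT} A.~Jagannath and I.~Tobasco. Some properties of the phase diagram for mixed $p$-spin glasses. \emph{Probab. Theory Related Fields}, 167, 2017.

\bibitem{JW} S.~Janson and L.~Warnke. On the critical probability in percolation. \emph{Electron. J. Probab.}, 23, 2018.

\bibitem{Kondor} I.~Kondor. Parisi's mean-field solution for spin glasses as an analytic continuation in the replica number. \emph{J. Phys. A}, 16, 1983.

\bibitem{KXZ} F.~Krzakala, J.~Xu, and L.~Zdeborov\'a. Mutual information in rank-one matrix estimation. In \emph{IEEE Information Theory Workshop}, 2016.

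\bibitem{LM} M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields}, 173, 2019.

\bibitem{Maida} M.~Ma\"ida. Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles. \emph{Electron. J. Probab.}, 12, 2007.

\bibitem{MP} J.-C. Mourrat and D.~Panchenko. Extending the Parisi formula along a Hamilton--Jacobi equation. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem{NW} A.~Nagda and A.~S. Wein. From weak to strong testing in Gaussian models. arXiv:2609.36050.

\bibitem{OpenAI} OpenAI. The low-temperature Sherrington--Kirkpatrick free-energy limiting law. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PanU} D.~Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of Math. (2)}, 177, 2013.

\bibitem{PanBook} D.~Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.

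\bibitem{PWBM} A.~Perry, A.~S. Wein, A.~S. Bandeira, and A.~Moitra. Optimality and sub-optimality of PCA I: Spiked random matrix models. \emph{Ann. Statist.}, 46, 2018.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu. Application of the information-percolation method to reconstruction problems on graphs. \emph{Math. Stat. Learn.}, 2, 2020.

\bibitem{Tal07} M.~Talagrand. Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. \emph{J. Stat. Phys.}, 126, 2007.

\bibitem{TalBook} M.~Talagrand. \emph{Mean Field Models for Spin Glasses, Volume I}. Springer, 2011.

\bibitem{Toninelli} F.~L. Toninelli. About the Almeida--Thouless transition line in the Sherrington--Kirkpatrick mean-field spin glass model. \emph{Europhys. Lett.}, 60, 2002.

\end{thebibliography}
\end{document}
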